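# ADAPTIVE POLICIES FOR BANDITS WITH COVARIATES

Claude

*Autonomous unpublished manuscript*

The range of smoothness over which a single policy can attain the minimax regret, up to logarithmic factors, is determined for bandit problems with covariates. With $d$ covariates and $k$-dimensional actions, adaptation over all isotropic Hölder classes is possible if and only if $d\ge k$. For $d<k$ the maximal range that starts at smoothness $\beta$ ends at $(k+d)(\beta+d)/(k-d)$. More generally, all attainable rates are characterized, both for anisotropic classes and for finitely many actions under a margin condition. No self-similarity is assumed. The policies rest on an estimate of the loss of a working estimator, computed on randomly chosen cells of the covariate space.

**1. Introduction.** In a bandit problem with covariates an action, such as a dose or a price, is chosen for each of a sequence of individuals, and only the outcome of that action is seen. The right amount of experimentation depends on the smoothness of the mean reward, which is seldom known. One would therefore like a policy that attains the minimax regret over many smoothness classes at once.

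An adaptive estimator of the mean reward does not suffice. Before abandoning an action one must know how large the error of the estimator is. The usual policies take this from pointwise confidence intervals, whose length cannot adapt [16]. Confidence balls behave differently. Cai and Low [6] attach to an adaptive estimator an estimate of its own loss. Because the loss is easier to estimate than the function, their ball adapts from smoothness $\beta$ to $2\beta$. Two lower bounds, one for the worst case and one at a smooth function, show that this range is maximal; see also [22]. Here this idea is used to find the range of adaptation for bandits.

At times $t=1,\dots,T$ a policy $\pi$ observes i.i.d. covariates $X_t\in[0,1]^d$, chooses $a_t\in\mathcal A$ and receives a reward $Y_t\in[0,1]$. Given the past and $(X_t,a_t)$, the law of $Y_t$ depends only on $(X_t,a_t)$ and has mean $f(X_t,a_t)$. The action set is either $[0,1]^k$ with $k\ge1$, or $\{1,\dots,K\}$ with $K\ge2$, in which case we set $k=0$. Let $D=d+k\ge1$. The horizon $T$ is known. A problem $P$ consists of the covariate law and the reward laws, and the regret is

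$$R(\pi,P)=E\sum_{t=1}^T\Big\{\max_a f(X_t,a)-f(X_t,a_t)\Big\}.\tag{1}$$

The difference in braces is called the gap of the action $a_t$ at $X_t$.

Fix $L\ge1$. A function on $[0,1]$ has smoothness $\beta>0$ if its derivatives of orders $0,\dots,r$, where $r=\lceil\beta\rceil-1$, are bounded by $L$, and the last is Hölder with exponent $\beta-r$ and constant $L$. For $\beta=(\beta_1,\dots,\beta_D)$, let $\mathcal P_\beta$ be the class of problems in which $f$ has smoothness $\beta_i$ along every line parallel to the $i$th axis. The first $d$ axes are those of the covariates, whose law is arbitrary. These classes shrink as $\beta$ increases. A scalar $\beta$ denotes the isotropic case.

Write $A\lesssim A'$ if $A\le C(\log T)^CA'$ for all $T\ge C$, where $C$ depends only on the parameters of the class considered. Let $R(\pi,\mathcal P)$ be the supremum of (1) over a class $\mathcal P$. A policy, defined for every $T$, is *adaptive* over a collection of classes if $R(\pi,\mathcal P)\lesssim\inf_{\pi'}R(\pi',\mathcal P)$ for each class $\mathcal P$ in the collection.

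For known smoothness, minimax rates were found by Lu, Pál and Pál [17] and Slivkins [23] for Lipschitz rewards and a continuum of actions. Finitely many actions under a margin condition were treated by Rigollet and Zeevi [21], Perchet and Rigollet [20] and Hu, Kallus and Mao [11].

For unknown smoothness the theory is complete when there are no covariates. Locatelli and Carpentier [15] showed that no policy adapts to two different smoothness levels, and Hadiji [10] identified the rates attainable instead. Related results are in [12, 14]. With covariates, Gur, Momeni and Wager [9] proved that adaptation fails for certain smoothness and margin parameters, and restored it by assuming self-similarity. Later work has followed this route [5, 18]. These results leave open which collections of classes admit adaptation, and what the cost is for the others.

General model selection results do not answer the question, since adaptation over arbitrary nested policy classes is impossible [19]. The closest work in spirit is that of Foster, Krishnamurthy and Luo [8]. They used fast loss estimation to choose among linear models, obtaining regret of order $T^{2/3}$ in the horizon.

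The answer given below comes from an asymmetry in (1). Regret is an average over covariates but involves a maximum over actions. The loss of an estimator can therefore be assessed on a random sample of small covariate cells, although all plausible actions must be tried in each sampled cell. The cost of this assessment does not depend on the smoothness in the covariates. As with confidence balls, the difference between this cost and the cost of estimating $f$ creates a range of adaptation.

Section 2 develops the loss estimate at one level of accuracy. Section 3 treats a continuum of actions, giving lower bounds and then a policy that attains them. Section 4 does the same for finitely many actions under a margin condition. Section 5 contains the proofs.

**2. Adaptive prediction at a single level of accuracy.** Fix an accuracy $0<\delta\le1$ and a budget $B\ge1$. Consider inputs $(x_s,A_s)$, $s=1,\dots,S$, where $S\le T$ and each $A_s$ is a finite nonempty set of actions. The inputs are fixed in advance but revealed one at a time, and $S$ is unknown.

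At each input a procedure either *plays* an action in $A_s$ and sees its reward, or *reports* values $\hat f_s(a)$, $a\in A_s$. A report is *wrong* if its loss

$$\max_{a\in A_s}|\hat f_s(a)-f(x_s,a)|\tag{2}$$

exceeds $\delta$. The aim is to have few plays and few wrong reports.

Let $J=\lceil\log_2T\rceil$. Cut each of the $D$ axes into equal intervals, their number being one of $1,2,4,\dots,2^J$. A finite action set is always cut into single actions. This partitions $[0,1]^d\times\mathcal A$ into *boxes* $V\times E$, whose covariate parts $V$ are called *cells*. Let $\Pi_1,\dots,\Pi_H$ be a list of distinct partitions of this kind, ordered by their number of boxes. Then $H\le(J+1)^D$. Let $\kappa_j$ be the number of boxes above each cell of $\Pi_j$.

On a box, rescale the coordinates to $[0,1]^D$ and let $\phi(x,a)$ be the vector of monomials of degree at most $\lfloor\log T\rfloor$ in each variable. Set

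$$p=(1+\lfloor\log T\rfloor)^D+1,\qquad \Lambda=p^{1/2}\log T,\qquad \eta=\frac{\delta}{10\Lambda^2},\qquad m_j=\frac{B\delta}{\kappa_j}.\tag{3}$$

A partition is *fine* if on each of its boxes $|f-\theta^\top\phi|\le\eta$ for some $\theta$ with $\|\theta\|_2\le\Lambda-1$. The procedure does not know which partitions are fine.

Estimation is by selective ridge regression, as in [7]. A *fit* stores pairs $(\varphi_i,y_i)$, where the $\varphi_i$ have at most $p$ coordinates, all in $[0,1]$. With $G=I+\sum_i\varphi_i\varphi_i^\top$, its prediction at $\varphi$ is $\varphi^\top G^{-1}\sum_i\varphi_iy_i$. It is *ready* at $\varphi$ if $\varphi^\top G^{-1}\varphi\le\eta^2$.

The procedure runs in phases, starting with phase 1. At the start of phase $i$ all stored data are discarded and all cells are declared closed. Each box of $\Pi_i$ receives an empty *working fit*, and each box of each $\Pi_j$, $j>i$, receives an empty *error fit*.

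The $s$th input is handled by the following steps, which stop as soon as an action is played. The fit used for an action $a$ is that of the box containing $(x_s,a)$, and choices among actions follow a fixed order.

1. If the working fit is not ready at $\phi(x_s,a)$ for some $a\in A_s$, play $a$ and store this vector with the reward $Y$. Otherwise let $\hat f_s(a)$, $a\in A_s$, be the predictions truncated to $[0,1]$.

2. For $j=i+1,\dots,H$ in turn, do the following.

   (a) Toss an independent coin with success probability $\min(1,m_j/s)$. If it succeeds, or if fewer than $\lfloor m_j\rfloor$ cells of $\Pi_j$ are open, open the cell of $\Pi_j$ containing $x_s$ for the rest of the phase. If this cell is still closed, go to the next $j$.

   (b) If the error fit is not ready at $(\phi(x_s,a),\hat f_s(a))$ for some $a\in A_s$, play $a$ and store this vector with the response $Y-\hat f_s(a)$.

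   (c) Otherwise estimate the loss (2) by the largest absolute prediction of the error fits of $\Pi_j$ over $a\in A_s$. If this exceeds $3\delta/5$, play any action in $A_s$ and begin phase $i+1$.

3. Report $\hat f_s$.

Moving along a list until no richer model objects is the principle of Lepski [13]. Randomly triggered checks were used in [4] to detect changes over time.

THEOREM 1. *Suppose that some member $\Pi_*$ of the list is fine, and that it has $\kappa_*$ boxes above each cell. Fix $\mathcal I\subseteq\{1,\dots,S\}$. Suppose that $\Pi_*$ and every earlier partition have at most $N\ge1$ boxes meeting $\{(x_s,a):s\in\mathcal I,\ a\in A_s\}$. Then*

$$E(\text{number of plays in }\mathcal I)\lesssim\frac N{\delta^2}+\frac B\delta,\tag{4}$$

$$E(\text{number of wrong reports in }\mathcal I)\lesssim\frac N{\delta^2}+\frac{S\kappa_*}{B\delta}.\tag{5}$$

*If in addition $x_1,\dots,x_S$ lie in at most $B\delta/\kappa_*$ cells of $\Pi_*$, then for large $T$ the probability of any wrong report is at most $T^{-2}$. All constants depend only on $D$ and the action set.*

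The term $N/\delta^2$ is the cost of estimating $f$ when $\Pi_*$ is known. The other two terms are the cost of not knowing it, and neither involves the number of cells.

**3. Adaptive policies for a continuum of actions.** In this section $\mathcal A=[0,1]^k$ with $k\ge1$, and $d\ge0$. The roughness in the covariates and in the actions is measured by

$$u=\sum_{i\le d}\frac1{\beta_i},\qquad v=\sum_{i>d}\frac1{\beta_i}.$$

Define

$$b(\beta)=\frac{1+v}{2+u+v},\qquad r(\beta)=\frac{1+u+v}{2+u+v},\tag{6}$$

and

$$\Psi_\beta(B)=B+T^{r(\beta)}+TB^{-1/(1+v)}.\tag{7}$$

3.1. *Lower bounds.* Let $\mathcal P_\infty=\bigcap_\beta\mathcal P_\beta$. The regret of a policy on these very smooth problems limits its performance on every class.

THEOREM 2. *Let $\pi$ be any policy and put $B=\max\{1,R(\pi,\mathcal P_\infty)\}$. For every $\beta$ there is a $c>0$, independent of $\pi$ and $T$, such that*

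$$R(\pi,\mathcal P_\beta)\ge c\,\Psi_\beta(B).$$

*The same holds if all classes are restricted to uniformly distributed covariates.*

The second term of (7) extends the minimax bound of [17, 23]. The third is the obstruction found in [10, 15] for problems without covariates. The main point of this section is that there is no other obstruction.

It will be seen below that $T^{r(\beta)}$ is the minimax rate. Suppose that $\pi$ is adaptive over $\{\mathcal P_\beta:\beta\in\mathcal C\}$. Then Theorem 2 forces $T^{b(\beta)}\lesssim B\lesssim T^{r(\beta)}$ for each $\beta\in\mathcal C$. Hence it is necessary that

$$\sup_{\beta\in\mathcal C}b(\beta)\le\inf_{\beta\in\mathcal C}r(\beta).\tag{8}$$

In words, the intervals $[b(\beta),r(\beta)]$ must have a common point. They reduce to single points exactly when there are no covariates.

For isotropic classes $b(\beta)=(\beta+k)/(2\beta+D)$ and $r(\gamma)=(\gamma+D)/(2\gamma+D)$. If $d\ge k$, then $b\le\frac12\le r$ throughout. If $d<k$, both functions decrease, and $b(\beta)\le r(\gamma)$ is equivalent to $(k-d)\gamma\le(k+d)(\beta+d)$. The resulting ranges are displayed in Table 1.

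TABLE 1

| Dimensions | Maximal range of adaptation starting at $\beta$ |
|---|---|
| $d=0$ | $\gamma=\beta$ |
| $0<d<k$ | $\beta\le\gamma\le\dfrac{k+d}{k-d}\,(\beta+d)$ |
| $d\ge k$ | $\beta\le\gamma<\infty$ |

3.2. *Construction of adaptive policies.* The policy $\pi_B$ stacks copies of the procedure of Section 2, following the layered elimination scheme of Auer [3]. For $l=1,\dots,J$, level $l$ is a copy with accuracy $\delta_l=2^{-l}$ and budget $B$. Its list contains all the partitions described in Section 2.

At time $t$, start from the grid $A^1=\{0,1/T,\dots,1\}^k$. For $l=1,\dots,J$, if $A^l$ has one element, play it. Otherwise give $(X_t,A^l)$ as an input to level $l$. If that level plays, the round is over. If it reports $\hat f$, set

$$A^{l+1}=\Big\{a\in A^l:\hat f(a)\ge\max_{a'\in A^l}\hat f(a')-2\delta_l\Big\}.\tag{9}$$

If every level reports, play any element of $A^{J+1}$. The policy uses neither $\beta$, nor $L$, nor the covariate law.

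THEOREM 3. *For every $B\ge1$ and every $\beta$,*

$$R(\pi_B,\mathcal P_\beta)\lesssim\Psi_\beta(B).$$

*Consequently, adaptation over $\{\mathcal P_\beta:\beta\in\mathcal C\}$ is possible if and only if* (8) *holds. In that case $\pi_B$ is adaptive for $B=T^\rho$, with any $\rho$ between the two sides of* (8).

By Theorems 2 and 3, every policy is matched up to logarithmic factors by some $\pi_B$, on all classes simultaneously. Thus (7) also gives the exact cost of adaptation when (8) fails.

Two cases are worth recording. The choice $B=T^{1/2}$ adapts over all classes with $u\ge v$. With one covariate and a scalar action, this includes every isotropic class. If instead the smoothness in the actions is known, then $B=T^{(1+v)/(2+v)}$ adapts to every smoothness in the covariates, in all dimensions.

**4. Adaptive policies under a margin condition.** Now let $\mathcal A=\{1,\dots,K\}$ and $d\ge1$, and let $\beta$ be scalar. Write $g(x)$ for the difference between the two largest of $f(x,1),\dots,f(x,K)$, counted with multiplicity. For fixed $\alpha\ge0$ and $C_0\ge1$ the margin condition is

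$$P(g(X_t)\le\tau)\le C_0\tau^\alpha\qquad\text{for all }\tau>0.\tag{10}$$

Let $\mathcal Q_\beta$ consist of the problems in $\mathcal P_\beta$ that satisfy (10), under either of two designs.

* *Design I.* The covariate law is arbitrary and $\beta>0$. Set $z=z(\beta)=d/\beta$.
* *Design II.* The covariates have a density at least $p_0$ on $[0,1]^d$, where $0<p_0\le1$. Also $\beta\le1$ and $\alpha\beta\le1$. Set $z=z(\beta)=d/\beta-\alpha$.

In both cases define

$$\Phi_\beta(B)=B+T^{(1+z)/(2+\alpha+z)}+TB^{-1-\alpha/(1+z)}.\tag{11}$$

Under Design II the middle term is the rate of [20, 21]. Under Design I it corresponds to the classification rate of [2] for densities that are not bounded below.

THEOREM 4. *Fix a design and a smoothness $\gamma$ allowed by it, and let $C_0$ be sufficiently large in terms of $d$, $\alpha$ and $\gamma$. Let $\pi$ be any policy and put $B=\max\{1,R(\pi,\mathcal Q_\gamma)\}$. For every $\beta\le\gamma$ there is a $c>0$, independent of $\pi$ and $T$, such that*

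$$R(\pi,\mathcal Q_\beta)\ge c\,\Phi_\beta(B).$$

For the upper bound, define $\pi_B$ as in Section 3.2 with two changes. Take $A^1=\mathcal A$, and keep in the list only the partitions whose cells are cubes. Apart from the choice of $B$, the policy does not depend on $\alpha$ or on the design.

THEOREM 5. *Under either design, $R(\pi_B,\mathcal Q_\beta)\lesssim\Phi_\beta(B)$ for every $B\ge1$ and every allowed $\beta$.*

The conditions in [9, 20, 21] exempt exact ties, which (10) does not. Theorem 5 is proved only under (10).

To read off the range of adaptation, put $y=1+z\ge1$ and replace (6) by

$$b=\frac{(1+\alpha)y}{(y+\alpha)(y+\alpha+1)},\qquad r=\frac{y}{y+\alpha+1}.$$

The last term of (11) is at most the middle one exactly when $B\ge T^b$. So for $C_0$ as in Theorem 4, a set of smoothness levels with largest element $\gamma$ admits adaptation if and only if $b(\beta)\le r(\gamma)$ for all its elements $\beta$.

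Now $b\le r$, with equality at $y=1$, and $r$ increases with $y$. The function $b$ increases up to $y_*=\sqrt{\alpha(1+\alpha)}$ and decreases afterwards. It follows that adaptation over the whole range $(0,\gamma]$ is possible if and only if

$$\alpha\le\frac{\sqrt5-1}2\qquad\text{or}\qquad 1+z(\gamma)\ge\frac{(1+\alpha)^2}{\alpha+2\sqrt{\alpha(1+\alpha)}}.\tag{12}$$

The first condition says that $y_*\le1$, and then $B=T^{1/(2+\alpha)}$ adapts to every allowed smoothness. The second says that $r(\gamma)$ is at least the value of $b$ at $y_*$.

For example, take Design II with $d=\alpha=1$. Among policies with the optimal rate $T^{1/3}$ for Lipschitz rewards, the best rate at smoothness $\beta<1$ is $T^{1/(1+2\beta)}+T^{(2-\beta)/3}$. There is thus a polynomial cost for $\frac12<\beta<1$, and none for $\beta\le\frac12$.

**5. Proofs.** The two lower bounds are proved together. Theorem 1 is proved next and then applied to the two upper bounds.

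5.1. *Proof of Theorems 2 and 4.* Fix a covariate law and $\Delta>0$. Let $V_1,\dots,V_M$ be disjoint sets of covariates, with subsets $U_i\subseteq V_i$ of probability $w$. Let $E_1,\dots,E_\kappa$ be disjoint sets of actions.

Let $\psi_{ij}$ be a function with values in $[0,4\Delta]$ that vanishes outside $V_i\times E_j$, and put $\psi_{i0}=0$. For $\omega\in\{0,\dots,\kappa\}^M$, let $R(\omega)$ be the regret of $\pi$ when the rewards are Bernoulli with mean $f_\omega=f_0+\sum_i\psi_{i\omega_i}$.

LEMMA 1. *Suppose that all $f_\omega$ take values in $[\frac14,\frac34]$, and that for all $i$ and all $j\ge1$:*

(i) *under $f_0$, every action in $E_j$ has gap at least $\Delta$ on $V_i$;*

(ii) *under $f_0+\psi_{ij}$, every action outside $E_j$ has gap at least $\Delta$ on $U_i$.*

*Then*

$$\max_\omega R(\omega)\ge M\min\Big(\frac{\kappa}{400\Delta},\frac{Tw\Delta}4\Big).\tag{13}$$

*Moreover,*

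$$R(0)\le\frac{M\kappa}{200\Delta}\quad\text{implies}\quad\max_\omega R(\omega)\ge\frac{Tw\Delta}4.\tag{14}$$

PROOF. Let $R_i(\omega)$ be the part of the regret incurred when $X_t\in V_i$. Fix $i$ and an $\omega$ with $\omega_i=0$, and obtain $\omega^j$ by changing $\omega_i$ to $j$. Let $n_j$ be the expected number of rounds with $(X_t,a_t)\in V_i\times E_j$ under $\omega$. By (i), $\sum_jn_j\le R_i(\omega)/\Delta$.

The Kullback–Leibler divergence between Bernoulli laws with means in $[\frac14,\frac34]$ is at most $16/3$ times the squared difference of the means. By the chain rule and Pinsker's inequality, the laws of the whole history under $\omega$ and $\omega^j$ are within $(43\Delta^2n_j)^{1/2}$ in total variation.

Given the first $t-1$ rounds, the probability of $\{X_t\in U_i,\ a_t\in E_j\}$ is a function of the history with values in $[0,w]$. This function is the same in both problems. Hence (ii) gives

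$$R_i(\omega^j)\ge\Delta\{Tw-n_j-Tw(43\Delta^2n_j)^{1/2}\}.$$

Averaging over $j$ and using concavity of the square root shows that

$$R_i(\omega)\le\frac\kappa{200\Delta}\quad\text{implies}\quad R_i(\omega)+\frac1\kappa\sum_{j=1}^\kappa R_i(\omega^j)\ge\frac{Tw\Delta}2.\tag{15}$$

Under the hypothesis of (14), the hypothesis of (15) holds at $\omega=0$ for some $i$. This proves (14).

In every case the sum in (15) is at least $\min\{\kappa/(200\Delta),Tw\Delta/2\}$. Let the $\omega_i$ be independent, equal to $0$ with probability $\frac12$ and otherwise uniform on $\{1,\dots,\kappa\}$. The mean of each $R_i$ is then at least half of this minimum. Summing over $i$ gives (13). $\square$

Fix an infinitely differentiable $\psi$ with values in $[0,1]$, supported in $(0,1)$ and equal to 1 on $[\frac14,\frac34]$. The *bump* on a rectangle is the product of copies of $\psi$ rescaled to its sides. It equals 1 on the concentric rectangle with half the side lengths, which we call the core.

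Consider a sum of bumps of height at most $3\Delta$ on disjoint rectangles with sides $h_i=C_1\Delta^{1/\beta_i}\le\frac12$. Along the $i$th axis, its derivatives of orders $1,\dots,\lceil\beta_i\rceil-1$ and its Hölder constant are at most a constant times $\Delta h_i^{-\beta_i}=C_1^{-\beta_i}$. We fix $C_1$ so large that they are at most $\frac12$. Below, $\Delta$ is smaller than a suitable constant, and $\asymp$ denotes equality up to constant factors.

PROOF OF THEOREM 2. Take uniform covariates and $f_0(x,a)=\frac12+2\Delta a_1$, where $a_1$ is the first coordinate of $a$. This problem lies in $\mathcal P_\infty$. Place $\kappa\asymp\Delta^{-v}$ disjoint rectangles $E_j$ with sides $h_{d+1},\dots,h_D$ in $\{a_1\le\frac12\}$. Then (i) holds.

First take $M\asymp\Delta^{-u}$ disjoint rectangles $V_i$ with sides $h_1,\dots,h_d$. Let $U_i$ be their cores, so that $w\asymp\Delta^u$. Let $\psi_{ij}$ be $3\Delta$ times the bump on $V_i\times E_j$. All the resulting problems lie in $\mathcal P_\beta$. On $U_i$ the maximum of $f_0+\psi_{ij}$ is at least $\frac12+3\Delta$, while actions outside $E_j$ earn at most $\frac12+2\Delta$. So (ii) holds. With $\Delta=c_1T^{-1/(2+u+v)}$, inequality (13) gives $R(\pi,\mathcal P_\beta)\ge cT^{r(\beta)}$.

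Next take $M=w=1$ and $U_1=V_1=[0,1]^d$. Let $\psi_{1j}$ be $3\Delta$ times the bump on $E_j$, constant in $x$. Put $\Delta=c_1B^{-1/(1+v)}$. For small $c_1$ we have $R(0)\le B\le\kappa/(200\Delta)$, and (14) gives $R(\pi,\mathcal P_\beta)\ge cTB^{-1/(1+v)}$.

Finally, $R(\pi,\mathcal P_\beta)\ge B$ if $B>1$, by inclusion, and $B\le T^{r(\beta)}$ otherwise. $\square$

PROOF OF THEOREM 4. Take $\kappa=1$, $E_1=\{2\}$ and $f_0(x,2)=\frac12$. Actions $3,\dots,K$ have mean $\frac14$. For each design we construct a family in $\mathcal Q_\beta$ satisfying the conditions of Lemma 1, with the problem $\omega=0$ in $\mathcal Q_\gamma$ and

$$M\asymp\Delta^{-z},\qquad w\asymp\Delta^{\alpha+z}.\tag{16}$$

This suffices. The choice $\Delta=c_1T^{-1/(2+\alpha+z)}$ in (13) gives the middle term of (11). The choice $\Delta=c_1B^{-1/(1+z)}$ in (14) gives the last term. The first follows by inclusion, as before.

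*Design I.* Let $\chi$ be smooth with values in $[0,1]$, equal to 0 on $[0,\frac12]$ and to 1 on $[\frac34,1]$. Put
$$f_0(x,1)=\tfrac12+\Delta+\sigma\chi(x_1),$$
where $0<\sigma\le\frac18$ is chosen, in terms of $\gamma$ only, so that this function has smoothness $\gamma$. Take $M\asymp\Delta^{-d/\beta}$ disjoint cubes $V_i\subseteq[0,\frac12]^d$ of side $C_1\Delta^{1/\beta}$, with cores $U_i$. Let $\psi_{i1}(\cdot,2)$ be $2\Delta$ times the bump on $V_i$.

Spread mass $w=\Delta^\alpha/(2M)$ uniformly over each $U_i$, and the remaining mass over $\{x_1\ge\frac34\}$. Then (i), (ii) and (16) hold. For every $\omega$ we have $g=\Delta$ on the cores and $g\ge\sigma$ on the rest of the support. So (10) holds if $C_0\ge\sigma^{-\alpha}$.

*Design II.* Take uniform covariates and $\Delta\le\frac1{16}$. Put $h=(16\Delta)^{1/\beta}$ and $q=\lfloor(16\Delta)^{\alpha/d}/h\rfloor\ge1$. Divide $Q=[0,qh]^d$ into $M=q^d$ cubes $V_i$ of side $h$, with centers $x^i$. Note that $Q$ has volume at most $(16\Delta)^\alpha$. Define

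$$f_0(x,1)=\tfrac12+2\Delta+\tfrac18\operatorname{dist}_\infty(x,Q)^\gamma.$$

For $x\in V_i$ put $\zeta=4\|x-x^i\|_\infty/h-1\in[-1,1]$ and

$$\psi_{i1}(x,2)=2\Delta\{1-\operatorname{sgn}(\zeta)|\zeta|^\beta\}.$$

This function vanishes on the boundary of $V_i$ and has Hölder constant at most $4\Delta(4/h)^\beta\le1$. A sum of such functions over distinct cubes equals their maximum, so it obeys the same bound. With $U_i=\{x\in V_i:\zeta\le-\frac12\}$ we have $w=(h/4)^d$, and (i), (ii) and (16) hold.

It remains to verify (10). On a perturbed cube $g=2\Delta|\zeta|^\beta$, and elsewhere $g\ge2\Delta$. So for $\tau<2\Delta$, since $\alpha\le1/\beta$,

$$P(g\le\tau)\le d(16\Delta)^\alpha\{\tau/(2\Delta)\}^{1/\beta}\le d(8\tau)^\alpha.$$

For $2\Delta\le\tau\le\frac18$, the set $\{g\le\tau\}$ lies in a cube of side $qh+(8\tau)^{1/\gamma}\le2(8\tau)^{\alpha/d}$. Therefore (10) holds for all $\tau$ if $C_0\ge2^d8^\alpha$. $\square$

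5.2. *Proof of Theorem 1.* We use Theorem 1 of [1] in the following form. Let $\varphi_i$ be predictable vectors, and let $\xi_i$ be martingale differences, each conditionally confined to an interval of length 1. Put $G_n=I+\sum_{i\le n}\varphi_i\varphi_i^\top$ and $Z_n=\sum_{i\le n}\varphi_i\xi_i$. Then with probability at least $1-\varepsilon$, for all $n$,

$$Z_n^\top G_n^{-1}Z_n\le\tfrac14\log\det G_n+\tfrac12\log(1/\varepsilon).\tag{17}$$

For a pair $(\varphi_i,y_i)$ stored in a fit, let $\mu_i$ be the response $y_i$ with the reward replaced by its mean.

LEMMA 2. *For large $T$, no fit stores more than $n=\lfloor\Lambda^2/\eta^2\rfloor$ pairs. There is also an event $\Omega$, of probability at least $1-T^{-2}$, on which the following holds for all fits at all times. Suppose that $\|\theta\|_2\le\Lambda$ and $|\mu_i-\theta^\top\varphi_i|\le e$ for all stored pairs. Then at every $\varphi$ where the fit is ready, its prediction is within $2\Lambda\eta+\Lambda e$ of $\theta^\top\varphi$.*

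PROOF. A pair is stored only where the fit is not ready, so it multiplies $\det G$ by at least $1+\eta^2\ge\exp(\eta^2/2)$. The diagonal entries of $G$ are at most $1+T$. Hence $\log\det G\le p\log(1+T)\le\Lambda^2/2$, which proves the first claim.

Apply (17) to each fit with $\xi_i=y_i-\mu_i$ and $\varepsilon=\exp(-\Lambda^2)\le T^{-\log T}$. The number of possible fits over all phases is polynomial in $T$. So with probability at least $1-T^{-2}$ we have $Z^\top G^{-1}Z\le\Lambda^2$ for all fits at all times. Call this event $\Omega$.

The prediction minus $\theta^\top\varphi$ equals

$$-\varphi^\top G^{-1}\theta+\varphi^\top G^{-1}Z+\sum_i(\varphi^\top G^{-1}\varphi_i)(\mu_i-\theta^\top\varphi_i).$$

By the Cauchy–Schwarz inequality, each of the first two terms is at most $\Lambda\eta$ in absolute value. Since $\sum_i(\varphi^\top G^{-1}\varphi_i)^2\le\varphi^\top G^{-1}\varphi\le\eta^2$, the third is at most $\eta n^{1/2}e\le\Lambda e$. $\square$

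PROOF OF THEOREM 1. Let $*$ denote the index of $\Pi_*$. Lemma 2 has two consequences on $\Omega$.

*(A) Phase $*$, if reached, never ends and has no wrong report.* Apply the lemma to the working fits with $e=\eta$. At every input that passes Step 1, the loss is at most $3\Lambda\eta+\eta\le4\Lambda\eta\le\delta$. Now apply it to any error fit with $\theta=0$ and $e=4\Lambda\eta$. Every estimated loss is at most $6\Lambda^2\eta=3\delta/5$, so the phase continues.

*(B) In an earlier phase, suppose that an input with loss greater than $\delta$ reaches Step 2(b) with $j=*$. Then either a pair is stored in an error fit of $\Pi_*$, or the phase ends.* On a box of $\Pi_*$, the error $f-\hat f_s$ is within $\eta$ of the inner product of $(\theta,-1)$ with $(\phi,\hat f_s)$. Here $\theta$ does not depend on $s$, and $\|(\theta,-1)\|_2\le\Lambda$. If the error fits are ready for all $a\in A_s$, the estimated loss is therefore within $4\Lambda\eta\le2\delta/5$ of the true loss. It thus exceeds $3\delta/5$.

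To prove (4), note that on $\Omega$ only the phases up to $*$ occur. So Step 1 makes at most $HnN$ plays in $\mathcal I$. In any phase, the expected number of cells of $\Pi_j$ that are opened is at most
$$m_j+\sum_{s\le T}m_j/s\le m_j(2+\log T).$$
Each open cell causes at most $\kappa_jn$ plays. Hence Step 2(b) makes at most $H^2(2+\log T)B\delta n$ plays in expectation. Step 2(c) makes at most $H$ plays, and $\Omega^c$ contributes at most $T^{-1}$. Since $H\lesssim1$ and $n\lesssim\delta^{-2}$, this gives (4).

If the covariates occupy at most $m_*$ cells of $\Pi_*$, then Step 2(a) always leaves the current cell of $\Pi_*$ open. By (A) and (B) there is no wrong report on $\Omega$. This proves the last assertion of the theorem.

For (5), draw a potential reward in advance for each $s$ and each $a\in A_s$. Fix a phase $i<*$. Condition on the history before it starts, on all potential rewards, and on the coins of all partitions other than $\Pi_*$. The remaining coins of $\Pi_*$ are still independent, with success probabilities at least $\varrho=\min(1,m_*/S)$.

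Run Step 1, and Step 2 for $j<*$, from the start of the phase to input $S$, ignoring every instruction in Step 2(c). This auxiliary run is determined by the conditioning, because the steps it includes come before $j=*$ and receive no data from later steps. It agrees with the actual procedure for as long as the phase lasts.

Call $s\in\mathcal I$ *bad* if the auxiliary run makes no play at $s$ and has loss greater than $\delta$ there. Every wrong report in $\mathcal I$ during the phase occurs at a bad input.

For a cell $V$ of $\Pi_*$, let $q_V$ be $n$ times the number of boxes above $V$ that meet $\{(x_s,a):s\in\mathcal I,\ a\in A_s\}$. Then $q=\sum_Vq_V\le nN$. Let $\nu\ge1$ be an integer, and suppose that there are at least $q+\nu$ bad inputs. Take the first $q+\nu$ of them. In each cell $V$ delete the last $q_V$, or all of them if there are fewer. At least $\nu$ inputs remain, and this set is determined by the conditioning.

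Suppose now that $\Omega$ holds and that the phase has at least $q+\nu$ wrong reports in $\mathcal I$. Then the phase survives the first $q+\nu$ bad inputs. If the coin of $\Pi_*$ succeeded at a remaining input, its cell $V$ would be open at that input and at the $q_V$ deleted inputs that follow it. By (B), each of these $q_V+1$ inputs would store a pair in one of the boxes counted in $q_V$. This contradicts Lemma 2. So all the coins at the remaining inputs fail, which has conditional probability at most $(1-\varrho)^\nu$.

The expected number of wrong reports in $\mathcal I$ during this phase, counted on $\Omega$, is therefore at most

$$q+\sum_{\nu\ge1}(1-\varrho)^\nu\le nN+S/m_*.$$

Summing over the phases and using (A) gives (5). $\square$

5.3. *Proof of Theorems 3 and 5.* We first check that fine partitions exist.

LEMMA 3. *For each $\beta$ there is a $c\in(0,1]$ with the following property. For large $T$, a partition whose sides satisfy $h_i^{\beta_i}\le c\eta$ for all $i$ is fine for every problem in $\mathcal P_\beta$.*

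PROOF. Rescale a box to $[0,1]^D$. Let $\mathcal L_i$ denote polynomial interpolation in the $i$th variable at $\lceil\beta_i\rceil$ fixed nodes. This operator is bounded in the supremum norm and reproduces polynomials of degree $\lceil\beta_i\rceil-1$. Taylor's theorem therefore gives $\|f-\mathcal L_if\|_\infty\le Ch_i^{\beta_i}$. Since

$$f-\mathcal L_1\cdots\mathcal L_Df=\sum_i\mathcal L_1\cdots\mathcal L_{i-1}(f-\mathcal L_if),$$

the polynomial $\mathcal L_1\cdots\mathcal L_Df$ is within $C'\sum_ih_i^{\beta_i}$ of $f$. Its degree is bounded in terms of $\beta$, and so are its coefficients, because $0\le f\le1$. For large $T$ it thus meets the requirements in the definition of a fine partition. $\square$

At level $l$ we take for $\Pi_*$ the partition with the largest dyadic sides allowed by Lemma 3. Then

$$h_i^{-1}\lesssim\delta_l^{-1/\beta_i}.\tag{18}$$

This partition belongs to the list provided that all $h_i^{-1}\le T$.

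Call an input to level $l$ *clean* if no earlier level made a wrong report in the same round. Let $\mathcal I_l$ be the set of clean inputs and $S_l$ the number of all inputs. Let $W_l$ be the number of clean inputs at which level $l$ plays or reports wrongly.

By (9) and induction, at a clean input $A^l$ contains the best action of $A^1$. Moreover every element of $A^l$ has mean reward within $8\delta_l$ of that action.

Charge each round to the first level that plays or reports wrongly. If this is level $l$, the input there is clean and the action finally played lies in $A^l$. In a round that is not charged, the action played is within $4\delta_J\le4/T$ of the best in $A^1$. Hence the regret relative to $A^1$ is at most

$$4+8\sum_{l=1}^J\delta_lEW_l.\tag{19}$$

Only one reward is observed per round. We may therefore give each level its own array of potential rewards, the arrays being independent given the covariates. The inputs to level $l$ and the set $\mathcal I_l$ are functions of the covariates and of the arrays and coins of the earlier levels. Conditionally on these, Theorem 1 applies with $\mathcal I=\mathcal I_l$. If $\Pi_*$ is in the list and $N_l$ is a nonrandom choice of $N$, then

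$$\delta_lEW_l\lesssim B+\frac{N_l}{\delta_l}+\frac{\kappa_*ES_l}B.\tag{20}$$

In all cases $W_l\le|\mathcal I_l|$.

PROOF OF THEOREM 3. Put $\epsilon=\max\{T^{-1/(2+u+v)},B^{-1/(1+v)}\}$. A level with $\delta_l<\epsilon$ has $\delta_lEW_l\le T\epsilon$.

Let $\delta_l\ge\epsilon$. Since $1/\beta_i<2+u+v$, (18) shows that $\Pi_*$ is in the list for large $T$. It also gives $\kappa_*\lesssim\delta_l^{-v}$. Take for $N_l$ the total number of boxes of $\Pi_*$, so that $N_l\lesssim\delta_l^{-u-v}$. Earlier partitions have no more boxes than this. By (20),

$$\delta_lEW_l\lesssim B+\epsilon^{-1-u-v}+T\epsilon^{-v}/B\le B+2T\epsilon.$$

Restricting the actions to the grid costs at most $L\sum_{i>d}T^{-\min(\beta_i,1)}\le kL\epsilon$ per round. So (19) bounds the regret by $B+T\epsilon$ up to logarithmic factors, as required.

If $b(\beta)\le\rho\le r(\beta)$, then $\Psi_\beta(T^\rho)\le3T^{r(\beta)}$. Together with Theorem 2, this identifies the minimax rate and shows that (8) is sufficient. Its necessity was shown in Section 3.1. $\square$

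PROOF OF THEOREM 5. Put $\epsilon=T^{-1/(2+\alpha+z)}$. Then $T\epsilon^{1+\alpha}=\epsilon^{-1-z}$ is the middle term of (11). A clean input contains the best action and at least one other, so it has $g(X_t)\le8\delta_l$. By (10),

$$E|\mathcal I_l|\le C_0T(8\delta_l)^\alpha.\tag{21}$$

The levels with $\delta_l<\epsilon$ therefore contribute $\lesssim T\epsilon^{1+\alpha}$ to (19).

From now on consider only levels with $\delta_l\ge\epsilon$. For these $\Pi_*$ is in the list when $T$ is large, since $1/\beta<2+\alpha+z$.

The number of boxes of $\Pi_*$ whose cells meet $\{g\le8\delta_l\}$ is at most $N_l=\lambda\delta_l^{-z}$, for some $\lambda$ with $1\le\lambda\lesssim1$. Under Design I this follows from (18) by counting all boxes. Under Design II, $g$ varies by at most $2dLh^\beta\le2dL\delta_l$ on a cell of side $h$. Each cell in question thus lies in $\{g\le(8+2dL)\delta_l\}$ and has probability at least $p_0h^d$. By (10) there are at most $C\delta_l^\alpha h^{-d}\lesssim\delta_l^{-z}$ of them. The same bound holds for earlier partitions, because the list is nested.

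Let $l_1$ be the least positive integer with $\lambda\delta_{l_1}^{-z}>B\delta_{l_1}/K$. Then $\delta_{l_1}\lesssim B^{-1/(1+z)}$.

At a level $l<l_1$, if all inputs are clean, they occupy at most $B\delta_l/K$ cells, and the last assertion of Theorem 1 applies. By induction, with probability at least $1-JT^{-2}$ none of these levels makes a wrong report. For such levels (4) then gives
$$\delta_lEW_l\lesssim B+\epsilon^{-1-z}.$$

Now consider a level $l\ge l_1$. On the same event all inputs to level $l_1$ are clean, and $S_l\le S_{l_1}$ always. Hence (21) gives $ES_l\le C_0T(8\delta_{l_1})^\alpha+J/T$. By (20) with $\kappa_*=K$,

$$\delta_lEW_l\lesssim B+\epsilon^{-1-z}+TB^{-1-\alpha/(1+z)}=\Phi_\beta(B).$$

Substituting these bounds in (19) completes the proof. $\square$
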